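\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[Fuglede's conjecture in $\mathbb{F}_2^7$: a short proof]{A short proof of Fuglede's conjecture in $\mathbb{F}_2^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadowaki recently proved that the spectral subsets of $\F_2^7$ are exactly its translational tiles. His proof relies on the classifications of Hadamard matrices of orders $16$ and $32$, a scan of almost seven million matrices, and an earlier computer verification in dimension six. We give a short, self-contained proof that needs none of these. A third-moment identity shows that, in every dimension $d$, a spectral subset of $\F_2^d$ with at least $2^{d-2}$ elements has a subspace as a tiling complement. For a spectral set with sixteen elements we write down a complement explicitly and find its size from Parseval's identity.
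\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonempty subset $E$ of a finite abelian group $G$ is called \emph{spectral} if some family of characters of $G$ restricts to an orthogonal basis of the functions on $E$. It is a \emph{tile} if, for some $T\subseteq G$, the translates $E+t$ with $t\in T$ partition $G$. In that case $T$ is a \emph{tiling complement} of $E$, and we write $E\oplus T=G$. Fuglede \cite{Fug74} conjectured that the corresponding two classes of subsets of $\mathbb{R}^d$ are the same. The counterexamples of Tao \cite{Tao04} and of Kolountzakis and Matolcsi \cite{KM06} came from finite groups, and they raised the question of which finite groups satisfy the conjecture.

The groups $\F_p^2$ do \cite{IMP17}, and higher-dimensional spaces over prime fields were studied by Aten et al.\ \cite{AAB17}. For $p=2$, Ferguson and Sothanaphan \cite{FS20} established the conjecture for $d\le6$, using a computer when $d=5,6$, and showed that it is false for $d\ge10$. The next case was settled by Kadowaki \cite{Kad26}.

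\begin{theorem}[Kadowaki]\label{thm:main}
A nonempty subset of $\F_2^7$ is spectral if and only if it tiles $\F_2^7$.
\end{theorem}

The proof in \cite{Kad26}, the only earlier one known to us, treats spectral sets of sizes $16$ and $32$ through the classifications of Hadamard matrices of these orders \cite{Hal61,KT13}. It computes the binary ranks of $6{,}857{,}010$ matrices and checks $37$ tiling certificates. For sets of size eight it appeals to the computer verification in \cite{FS20}. We prove the theorem by hand. In both directions the task is to find a large set whose differences avoid the zeros of a given Fourier transform, following Lagarias and Szab\'o \cite{LS01} and Farkas, Matolcsi and M\'ora \cite{FMM06}.

\emph{Tiles are spectral.} Here we keep Kadowaki's construction for eight-point sets \cite[Theorem~3.1]{Kad26} and shorten its proof to one averaging step. Applied inside the affine span of a tile, it covers every tile of $\F_2^7$ except the eight-point simplex, which has an evident spectrum.

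\emph{Spectral sets tile.} All sizes from $32$ upwards are covered by one statement, valid in every dimension.

\begin{theorem}\label{thm:dense}
Let $E\subseteq\F_2^d$ be spectral with $|E|\ge2^{d-2}$. Then $E\oplus C=\F_2^d$ for a linear subspace $C$ of dimension at most two.
\end{theorem}

For $|E|\ge2^{d-1}$ this is known \cite[Corollary~4.5 and Proposition~6.4]{AAB17}. For the remaining range we use the fact that the Fourier support of a nonconstant unbalanced Boolean function contains three nonzero vectors with sum zero. This fact underlies Khalyavin's proof \cite{Kha10} of the Fon-Der-Flaass bound on correlation immunity \cite{FDF07}; see \cite[Theorem~10.6]{Pot26}. Together with $0$, the three vectors form the subspace we need.

Below $32$, the sizes $12$, $20$, $24$ and $28$ are excluded by a reduced form of the determinant argument of \cite[Section~4]{Kad26}, which needs no Smith normal form. For size $16$ the spectrum defines a binary code of length $15$, and the words of weights $0$ and $12$ yield a tiling complement.

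\emph{Dependencies.} The proof uses only linear algebra and the orthogonality of characters. Every borrowed argument is proved in full, so the citations serve as attribution only. As far as we know, the new parts are Theorem~\ref{thm:dense} for $|E|<2^{d-1}$ and the construction in Section~\ref{sec:sixteen}.

\emph{Organization.} Section~\ref{sec:prelim} fixes notation and gives the criterion used in both directions. Tiles are treated in Section~\ref{sec:tiles}. Theorem~\ref{thm:dense} and the restriction on sizes are proved in Section~\ref{sec:cardinality}, and sixteen-point sets are handled in Section~\ref{sec:sixteen}. The cases are assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $G=\F_2^d$. For $f\colon G\to\mathbb{R}$ let $\widehat f(u)=\sum_{x\in G}f(x)(-1)^{u\cdot x}$, and for nonempty $A\subseteq G$ let $W_A=\widehat{\one_A}$. Expanding the left sides and using the orthogonality of characters, we get
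\begin{gather}
\sum_u\widehat f(u)=|G|\,f(0),\qquad \sum_u\widehat f(u)^2=|G|\sum_xf(x)^2,\label{eq:moments}\\
\sum_{u,v}\widehat f(u)\,\widehat f(v)\,\widehat f(u+v)=|G|^2\sum_xf(x)^3.\label{eq:third}
\end{gather}

If $A=\{0,a_1,\dots,a_{m-1}\}$ has $m$ elements, define the linear map
\[
\phi_A\colon G\to\F_2^{m-1},\qquad \phi_A(u)=(u\cdot a_1,\dots,u\cdot a_{m-1}).
\]
With $\wt$ denoting Hamming weight, we have
\begin{equation}\label{eq:weight}
W_A(u)=m-2\wt(\phi_A(u)).
\end{equation}

We call $B\subseteq G$ a \emph{spectrum} of an $m$-point set $E$ if $|B|=m$ and the matrix $H=((-1)^{b\cdot e})_{b\in B,\,e\in E}$ satisfies $HH^{\T}=mI$. Thus $E$ is spectral exactly when it has a spectrum. As $H$ is square, its columns are orthogonal too, which says that
\begin{equation}\label{eq:dual}
W_B(e+e')=0\qquad\text{for distinct }e,e'\in E.
\end{equation}
A translation of a set changes its Fourier transform only by signs. We may therefore translate a set, its spectrum and its tiling complement freely.

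\begin{lemma}\label{lem:span}
Let $E$ lie in a subspace $V$ of $G$. Then $E$ is a tile of $V$ if and only if it is a tile of $G$, and the same holds for spectrality.
\end{lemma}

\begin{proof}
If $E\oplus T=G$, then $E\oplus(T\cap V)=V$. If $E\oplus T=V$ and $K$ is a subspace with $V\oplus K=G$, then $E\oplus(T+K)=G$. Finally, the characters of $V$ and those of $G$ restrict to the same functions on $E$.
\end{proof}

Call $C\subseteq G$ \emph{admissible} for a nonempty set $A$ if $W_A(c+c')\ne0$ for all $c,c'\in C$. Since $W_A(0)=|A|$, the condition is automatic for $c=c'$. The following criterion comes from \cite{LS01} and \cite[Proposition~4]{FMM06}.

\begin{lemma}\label{lem:criterion}
Let $C$ be admissible for $A$, with $|A|\,|C|\ge|G|$.
\begin{enumerate}
\item[(a)] If $E\oplus A=G$, then $C$ is a spectrum of $E$.
\item[(b)] If $A$ is a spectrum of $E$, then $E\oplus C=G$.
\end{enumerate}
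\end{lemma}

\begin{proof}
(a) The product $W_EW_A=W_G$ vanishes away from $0$, so $W_E(c+c')=0$ for distinct $c,c'\in C$. The characters indexed by $C$ are thus orthogonal on $E$. There are at least $|G|/|A|=|E|$ of them, so they form a basis.

(b) If $e+c=e'+c'$ with $e,e'\in E$ and $c,c'\in C$, then $W_A(e+e')=W_A(c+c')\ne0$. By \eqref{eq:dual}, $e=e'$, and hence $c=c'$. So the $|E|\,|C|\ge|G|$ sums $e+c$ are distinct, and they fill $G$.
\end{proof}

\section{Spectra for tiles with small complements}\label{sec:tiles}

The next lemma is due to Kadowaki \cite[Theorem~3.1]{Kad26}. The set $X$ in its proof is an instance of the construction of Frankl \cite{Fra86} and Galliard of binary codes with a missing distance; see \cite{IT19}.

\begin{lemma}\label{lem:eight}
Every eight-point set $A\subseteq G$ has an admissible set with at least $|G|/8$ elements.
\end{lemma}

\begin{proof}
Assume $0\in A$, and let $X\subseteq\F_2^7$ consist of the $16$ words of weight $0$, $1$, $6$ or $7$. A sum of two words of $X$ has weight at most $2$ or at least $5$, and never $4$. By \eqref{eq:weight}, each of the $128$ sets $\phi_A^{-1}(y+X)$, $y\in\F_2^7$, is admissible for $A$. Every $u\in G$ lies in exactly $16$ of these sets, so their average size is $|G|/8$.
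\end{proof}

\begin{corollary}\label{cor:eight}
Every eight-point spectral subset of $G$ is a tile. Every tile $E$ of $G$ with $|E|\ge|G|/8$ is spectral.
\end{corollary}

\begin{proof}
For the first claim, apply Lemmas~\ref{lem:eight} and~\ref{lem:criterion}(b) to a spectrum. For the second, let $E\oplus T=G$, so that $|T|=2^j$ with $j\le3$. In $G\times\F_2^{3-j}$ the set $E\times\{0\}$ has the eight-point tiling complement $T\times\F_2^{3-j}$. It is spectral there by Lemmas~\ref{lem:eight} and~\ref{lem:criterion}(a), so $E$ is spectral in $G$ by Lemma~\ref{lem:span}.
\end{proof}

\begin{proposition}\label{prop:tiles}
If $E$ tiles $\F_2^7$, then $E$ is spectral.
\end{proposition}

\begin{proof}
The size of $E$ divides $2^7$, say $|E|=2^k$. Assume $0\in E$, and let $r$ be the dimension of the span of $E$. If $r\le k+3$, apply Corollary~\ref{cor:eight} in the span and use Lemma~\ref{lem:span}. Otherwise
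\[
k+4\le r\le\min(7,\,2^k-1),
\]
which forces $k=3$ and $r=7$. The nonzero points of $E$ are then a basis of $\F_2^7$, so some linear map $q\colon\F_2^7\to\F_2^3$ restricts to a bijection from $E$ onto $\F_2^3$. Composing the eight characters of $\F_2^3$ with $q$ gives an orthogonal basis on $E$.
\end{proof}

\section{Densities and cardinalities of spectral sets}\label{sec:cardinality}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $B$ be a spectrum of $E$, and let $\mu=|B|/|G|\ge1/4$. By Lemma~\ref{lem:criterion}(b), it is enough to find a subspace $C$ with $1/\mu\le|C|\le4$ on which $W_B$ has no zero. Put $f=\one_B-\mu$. Then $\widehat f(0)=0$, and $\widehat f(u)=W_B(u)$ for $u\ne0$.

If $\mu=1$, take $C=\{0\}$. If $1/2\le\mu<1$, then $f\ne0$, so $\widehat f(u)\ne0$ for some $u$, necessarily nonzero. Take $C=\{0,u\}$. If $1/4\le\mu<1/2$, then
\[
\frac1{|G|}\sum_xf(x)^3=\mu(1-\mu)^3-(1-\mu)\mu^3=\mu(1-\mu)(1-2\mu)>0.
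\]
By \eqref{eq:third}, there are $u,v$ with $\widehat f(u)\widehat f(v)\widehat f(u+v)\ne0$. Because $\widehat f(0)=0$, none of $u$, $v$, $u+v$ is zero. So $C=\{0,u,v,u+v\}$ is a subspace with four elements on which $W_B$ has no zero.
\end{proof}

The idea of the next proof, to compare powers of $2$ in a Hadamard determinant, is taken from \cite[Proposition~4.2]{Kad26}. Since only sizes below $32$ remain, a crude bound is enough.

\begin{lemma}\label{lem:sizes}
If $E\subseteq\F_2^7$ is spectral and $4<|E|<32$, then $|E|$ is $8$ or $16$.
\end{lemma}

\begin{proof}
Let $m=|E|$, let $B$ be a spectrum, and assume $0\in E\cap B$. Three distinct rows $x,y,z$ of $H=((-1)^{b\cdot e})$ satisfy $\sum_j(x_j+y_j)(x_j+z_j)=m$, and each term is a multiple of $4$. Hence $4\mid m$.

Subtract the row $b=0$ of $H$ from all other rows, and expand along the column $e=0$. This gives $|\det H|=2^{m-1}|\det L|$, where $L$ is the integer matrix with entries $b\cdot e\in\{0,1\}$ for nonzero $b\in B$ and $e\in E$. Modulo $2$, the matrix $L$ is the product of an $(m-1)\times7$ and a $7\times(m-1)$ matrix, so it has rank at most $7$. By swapping rows and adding rows to other rows, we can therefore make at least $m-8$ of its rows even. Thus $2^{m-8}\mid\det L$, and
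\[
2^{2m-9}\quad\text{divides}\quad|\det H|=m^{m/2}.
\]
For $m=12,20,24,28$ the exponent of $2$ in $m^{m/2}$ is $12,20,36,28$, respectively, whereas $2m-9=15,31,39,47$. These four sizes are impossible.
\end{proof}

\section{Spectral sets with sixteen points}\label{sec:sixteen}

The following statement was derived from Hall's classification in \cite[Corollary~7.1]{Kad26}. Our proof begins with the standard observation that a normalized Hadamard matrix of order $16$ generates a doubly even code; see \cite[Chapter~7]{AK92} for codes of Hadamard matrices.

\begin{proposition}\label{prop:sixteen}
A spectral subset $E$ of $G$ with $|E|=16$ is a tile.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span} we may assume that $E$ contains $0$ and spans $G$. Choose a spectrum $B$ containing $0$, and write $\phi=\phi_B\colon G\to\F_2^{15}$.

We claim that every word of $\phi(G)$ has weight divisible by $4$. For words $x,y$, let $|x\cap y|$ count the positions where both equal $1$, so that
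\begin{equation}\label{eq:add}
\wt(x+y)=\wt(x)+\wt(y)-2|x\cap y|.
\end{equation}
If $x,y\in\phi(E)$, then each of $x$, $y$, $x+y$ has weight $0$ or $8$, by \eqref{eq:weight}, \eqref{eq:dual} and $0\in E$. Hence $|x\cap y|$ is even. The parity of $|x\cap y|$ is bilinear and $\phi(E)$ spans $\phi(G)$, so $|x\cap y|$ is even for all $x,y\in\phi(G)$. By \eqref{eq:add}, the weight modulo $4$ is additive on $\phi(G)$. It vanishes on $\phi(E)$, and the claim follows.

The possible weights are therefore $0$, $4$, $8$ and $12$, and the corresponding values of $W_B$ are $16$, $8$, $0$ and $-8$. Put
\[
C=\{u\in G:\wt(\phi(u))\in\{0,12\}\}.
\]
Two words of length $15$ and weight $12$ differ in at most six positions. So for $c,c'\in C$ the weight of $\phi(c+c')$ is at most $6$ or equal to $12$. It is never $8$, and $C$ is admissible for $B$.

The product $W_B(W_B-8)$ equals $128$ on $C$ and $0$ elsewhere. Applying \eqref{eq:moments} to $\one_B$, and using $0\in B$, we obtain
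\[
128\,|C|=\sum_uW_B(u)^2-8\sum_uW_B(u)=16\,|G|-8\,|G|.
\]
Hence $|C|=|G|/16$, and $E\oplus C=G$ by Lemma~\ref{lem:criterion}(b).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:tiles}. For the other, let $E\subseteq\F_2^7$ be spectral, with $0\in E$ and $m=|E|$. If $m\ge32$, then $E$ tiles by Theorem~\ref{thm:dense}. If $m\le4$, the span of $E$ has at most $2^{m-1}\le2m$ elements. Theorem~\ref{thm:dense} then applies in the span, and $E$ tiles by Lemma~\ref{lem:span}. In all other cases $m$ is $8$ or $16$ by Lemma~\ref{lem:sizes}, and $E$ tiles by Corollary~\ref{cor:eight} or Proposition~\ref{prop:sixteen}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:span}, the theorem implies the conjecture in $\F_2^d$ for all $d\le7$. In particular, the results of \cite{FS20} for $d=5,6$ now have a proof without a computer. In $\F_2^8$, the cases listed as open in \cite[Remark~7.2]{Kad26} are tiles of size $16$ and spectral sets of sizes $32$ and $64$. Theorem~\ref{thm:dense} settles the last of these. We do not address the other two.
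\end{remark}

\end{document}
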